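\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\bth}{\bm\theta}
\newcommand{\bphi}{\bm\phi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\vt}{\bm\vartheta}
\newcommand{\bh}{\bm h}
\newcommand{\bv}{\bm v}
\newcommand{\bZ}{\bm Z}
\newcommand{\bS}{\bm S}
\newcommand{\bH}{\bm H}
\newcommand{\bI}{\bm I}
\newcommand{\bJ}{\bm J}
\newcommand{\av}[1]{\left\langle #1\right\rangle_n}

\begin{document}
\title{A short proof of consistency and asymptotic normality\\
for the mixed Poisson QMLE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Aknouche, Francq
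and Goto on the mixed Poisson quasi-maximum likelihood estimator of the mixed
difference INGARCH$(p,q)$ model. The INGARCH recursion forces the
quasi-likelihood to lie below a concave paraboloid on the whole parameter space.
This one inequality gives strong consistency and the rate of convergence, and
asymptotic normality follows by completing a square. No covering argument and no
analysis of the Hessian are needed. Consistency requires only a finite mean, and
normality at an interior point holds whenever the limiting covariance matrix is
defined. An example shows that the original moment conditions do not always make
that matrix finite.
\end{abstract}

\noindent{\it Keywords}: Asymptotic normality; Mixed difference; Mixed Poisson
QMLE; Quadratic bound; Strong consistency; $\mathbb Z$-valued time series.

\section{Introduction}

Price changes counted in ticks, goal differences and increments of counts are
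integers of either sign. For such data \citet{afg26}, hereafter AFG, proposed
the mixed difference INGARCH (MD-INGARCH) model, in which a Bernoulli process
chooses the sign and one of two INGARCH components supplies the magnitude. Their
main result (AFG, Theorem 4.1) is the strong consistency and asymptotic
normality of a mixed Poisson quasi-maximum likelihood estimator (QMLE).

The proofs of such results known to us follow three routes. The first obtains
consistency from the covering argument of \citet{w49}, and then expands the
score and controls the Hessian uniformly near the true value
\citep{fz04,af16}. This is the route of AFG. Their seven lemmas rely on
\citet{fz19} for identifiability and for moments of all orders of the normalized
first and second derivatives of the intensities, and on \citet{af16} for the
effect of the starting values on the score. The second route has the same two
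stages, but uses an ergodic theorem for random continuous functions
\citep{sm06,ag23}. In this way \citet{lz26} recently treated softplus
INGARCH$(1,1)$ models, with conditional variance proportional to the mean, under
only a first moment. The third route applies when the conditional mean does not
depend on its own past. The loss can then be convex, and a Gram matrix of
regressors localizes the estimator directly (see, e.g., \citealp{dz26}).

We show that a Gram matrix still localizes the estimator in the presence of
feedback, although convexity is lost. Let $\delta_t$ be the error in the
conditional mean caused by a parameter error $\bh$, and let $\bZ_t$ be the vector
of regressors at the true parameter. Subtracting two INGARCH recursions gives
\[
\bh^\top\bZ_t=\delta_t-\beta_1\delta_{t-1}-\dots-\beta_p\delta_{t-p}.
\]
The $\beta_j$ lie in $[0,1)$, so the $\delta_t$ cannot be small on average unless
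$\bh$ is. It follows that the quasi-likelihood lies below a concave paraboloid
on the entire parameter space, and this removes most of the usual steps.
Consistency and the rate come from the same inequality, without a covering
argument. One linear independence lemma replaces the separate proofs of
identifiability and invertibility. Since the rate is known in advance, one
Cauchy--Schwarz inequality at the true parameter replaces the uniform moment
bounds on derivatives. Since only values of the criterion are compared, the
starting values are handled once. The only limit theorems we quote are the
pointwise ergodic theorem and the martingale central limit theorem.

Several ingredients are borrowed. The identity above is the error equation of
pseudo-linear regression \citep{l77}, and AFG use its case $\delta_t\equiv0$ to
identify the sign parameters. Geometric bounds on ARCH$(\infty)$ coefficients,
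and H\"older's inequality for ratios of such series, are familiar from
\citet{bhk03} and \citet{rz06}. Establishing the rate first and then completing
the square is a classical scheme, and our local treatment of the logarithm is
Le Cam's; see \citet[Theorems 5.23 and 7.2]{v98}. Our contribution is the global
quadratic bound and the proof built on it.

One correction is needed. The limiting covariance matrix involves two
expectations which AFG assert to be finite under their assumptions. This can
fail, and then their limit law is undefined (Example~\ref{ex}). We prove their
theorem in every case where its statement has a meaning, under weaker
assumptions.

Section~\ref{sec:model} recalls the model, Section~\ref{sec:inf} states the
theorem and discusses its assumptions, and Section~\ref{sec:concl} concludes.
The complete proofs are in the supplement that follows the references.

\section{The MD-INGARCH model}\label{sec:model}

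Let $\F_t=\sigma(Y_u,u\le t)$. The model is
\begin{equation}\label{model}
Y_t=B_tX_{1t}-(1-B_t)X_{2t},\qquad t\in\mathbb Z,
\end{equation}
where $B_t\in\{0,1\}$, $X_{1t}\in\{0,1,\dots\}$ and $X_{2t}\in\{1,2,\dots\}$.
Thus $B_t$ is the indicator of $\{Y_t\ge0\}$. Given $\F_{t-1}$, the variable
$B_t$ is independent of each $X_{st}$, and the conditional means of $B_t$ and
$X_{st}$ are $\pi_t=\pi_t(\bphi_0)$ and $\lambda_{st}=\lambda_{st}(\bpsi_{0s})$.
Here $\pi_t(\cdot)$ and $\lambda_{st}(\cdot)$, $s=1,2$, are the stationary
solutions of
\begin{equation}\label{rec}
\begin{aligned}
\pi_t(\bphi)&=c+aB_{t-1}+b\pi_{t-1}(\bphi),\\
\lambda_{st}(\bpsi_s)&=\omega_s+\sum_{i=1}^q\alpha_{si}|Y_{t-i}|
 +\sum_{j=1}^p\beta_{sj}\lambda_{s,t-j}(\bpsi_s),
\end{aligned}
\end{equation}
with $\bphi=(c,a,b)^\top$ and
$\bpsi_s=(\omega_s,\alpha_{s1},\dots,\alpha_{sq},\beta_{s1},\dots,\beta_{sp})^\top$.
The parameter $\bth=(\bphi^\top,\bpsi_1^\top,\bpsi_2^\top)^\top$ has true value
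$\bth_0$ and ranges over $\bm\Theta=\bm\Phi\times\bm\Psi_1\times\bm\Psi_2$. The
constraints of the model hold on $\bm\Theta$: all coordinates are non-negative
and
\[
c>0,\quad a+b+c<1,\quad \sum_j\beta_{sj}<1,\quad \omega_1>0,\quad
\omega_2>1-\sum_j\beta_{2j}.
\]
We have $c\le\pi_t(\bphi)\le(a+c)/(1-b)$ and
$\lambda_{st}(\bpsi_s)\ge\omega_s/(1-\sum_j\beta_{sj})$. So, if $\bm\Theta$ is
compact, there is a constant $\kappa>0$ such that
\begin{equation}\label{low}
\min\{\pi_t(\bphi),\ 1-\pi_t(\bphi),\ \lambda_{1t}(\bpsi_1),\
\lambda_{2t}(\bpsi_2)-1\}\ge\kappa\quad\text{on }\bm\Theta .
\end{equation}

\section{Inference}\label{sec:inf}

\subsection{Mixed Poisson QMLE}

Given $Y_1,\dots,Y_n$, let $\widetilde\pi_t(\bphi)$ and
$\widetilde\lambda_{st}(\bpsi_s)$ be computed from \eqref{rec} for $t\ge1$, with
any fixed starting values for which the logarithms below are defined on
$\bm\Theta$. The mixed Poisson QMLE $\widehat\bth_n$ is any measurable maximizer
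over $\bm\Theta$ of
\begin{equation}\label{crit}
\begin{aligned}
\frac1n\sum_{t=1}^n\Big[&B_t\big\{\log\widetilde\pi_t(\bphi)
 -\widetilde\lambda_{1t}(\bpsi_1)+Y_t\log\widetilde\lambda_{1t}(\bpsi_1)\big\}\\
&+(1-B_t)\big\{\log(1-\widetilde\pi_t(\bphi))-\widetilde\lambda_{2t}(\bpsi_2)
 -(Y_t+1)\log(\widetilde\lambda_{2t}(\bpsi_2)-1)\big\}\Big].
\end{aligned}
\end{equation}
We number the assumptions as AFG do. A2 and A6 are listed only for comparison.
Put $\sigma_{st}^2={\rm Var}(X_{st}\mid\F_{t-1})$.
\begin{description}
\item[A1.] $\{Y_t\}$ is a stationary and ergodic solution of
\eqref{model}--\eqref{rec} with $E|Y_t|<\infty$, and the conditional laws of
$X_{1t}$ and $X_{2t}$ are almost surely (a.s.) non-degenerate.
\item[A2.] $X_{1t}$ and $X_{2t}$ have a finite moment of some order $\tau>1$.
\item[A3.] $a_0\ne0$. For $s=1,2$, the polynomial $\sum_i\alpha_{0si}z^i$ is
non-zero and coprime to $1-\sum_j\beta_{0sj}z^j$, and
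$\alpha_{0sq}+\beta_{0sp}\neq0$.
\item[A4.] $\bm\Theta$ is a compact set containing $\bth_0$.
\item[A5.] $\bm\Theta$ contains a neighborhood of $\bth_0$.
\item[A6.] $E(\sigma_{st}^2/\lambda_{st})^{1+\varepsilon}<\infty$ for $s=1,2$ and
some $\varepsilon>0$.
\end{description}
AFG phrase A1 as a list of conditions (full supports, a stochastic ordering and
a spectral radius bound) under which they construct the stationary ergodic
process that generates the sample. Our proof applies to any such process,
however it is constructed. Full supports give non-degeneracy, and A2 gives
$E|Y_t|<\infty$ because $|Y_t|\le X_{1t}+X_{2t}$.

A dot denotes the gradient at the true parameter. Let
\[
e_{0t}=\frac{B_t-\pi_t}{\pi_t(1-\pi_t)},\qquad
e_{1t}=\frac{B_t(X_{1t}-\lambda_{1t})}{\lambda_{1t}},\qquad
e_{2t}=\frac{(1-B_t)(X_{2t}-\lambda_{2t})}{\lambda_{2t}-1}.
\]
These are martingale differences. The quasi-score, written
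$\bm\Delta_t\bm\xi_t$ by AFG, is
$\bm s_t=(e_{0t}\dot\pi_t^\top,e_{1t}\dot\lambda_{1t}^\top,
e_{2t}\dot\lambda_{2t}^\top)^\top$. Define\footnote{These are the matrices of
AFG, after conditioning on $\F_{t-1}$ and correcting a sign: the factor $Y_t+1$
in their $\bJ_2$ should be $-(Y_t+1)$.}
\begin{gather*}
\bm\Pi=E\frac{\dot\pi_t\dot\pi_t^\top}{\pi_t(1-\pi_t)},\qquad
\bJ_1=E\frac{\pi_t\dot\lambda_{1t}\dot\lambda_{1t}^\top}{\lambda_{1t}},\qquad
\bJ_2=E\frac{(1-\pi_t)\dot\lambda_{2t}\dot\lambda_{2t}^\top}{\lambda_{2t}-1},\\
\bI_s=E\,e_{st}^2\dot\lambda_{st}\dot\lambda_{st}^\top,\qquad
\bJ={\rm diag}(\bm\Pi,\bJ_1,\bJ_2),\\
\bm\Sigma={\rm diag}(\bm\Pi^{-1},\ \bJ_1^{-1}\bI_1\bJ_1^{-1},\
\bJ_2^{-1}\bI_2\bJ_2^{-1}).
\end{gather*}

\begin{thm}\label{thm}
i) Under A1, A3 and A4, $\widehat\bth_n\to\bth_0$ a.s. More precisely,
\[
\|\widehat\bth_n-\bth_0\|
=O\Big(\Big\|\frac1n\sum_{t=1}^n\bm s_t\Big\|+\frac1{\sqrt n}\Big)\quad\text{a.s.}
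\]
ii) Assume also A5. Then $\bJ$ is finite and positive definite. Whenever
$\bm\Sigma$ is defined, that is, whenever $\bI_1$ and $\bI_2$ are finite, it is
positive definite and
\[
\sqrt n(\widehat\bth_n-\bth_0)=\bJ^{-1}\frac1{\sqrt n}\sum_{t=1}^n\bm s_t+o_P(1)
\overset{D}{\longrightarrow}\mathcal N(\bm0,\bm\Sigma).
\]
\end{thm}

\subsection{Moment conditions}

This subsection plays no part in the proof of Theorem~\ref{thm}. Its claims are
verified in Section~\ref{sec:mom}.

\begin{rem}[When $\bm\Sigma$ is defined]\label{rem}
Under A1 and A3--A5, the matrix $\bI_s$ is finite if
$\sigma_{st}^2/\lambda_{st}$ is bounded, as it is for Poisson components. It is
also finite if A2 and A6 hold with $1/\tau+1/(1+\varepsilon)\le1$.
\end{rem}

\begin{example}[A2 and A6 do not always suffice]\label{ex}
Take $p=q=1$, $\bphi_0=(0.2,0.2,0.2)^\top$, $\bpsi_{01}=(1,0.3,0.3)^\top$ and
$\bpsi_{02}=(1.7,0.3,0.3)^\top$, and let $\bm\Theta$ be a small closed box
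centered at $\bth_0$. Then $\lambda_{2t}-1=\lambda_{1t}$. Given $\F_{t-1}$, let
$X_{1t}$ and $X_{2t}-1$ be negative binomial with mean $\lambda_{1t}$ and
variance $\lambda_{1t}+20\lambda_{1t}^2$. All the assumptions of AFG hold, but
$\bI_1$ is not finite. Hence the proviso in Theorem~\ref{thm}~ii) is also needed
in the original statement.
\end{example}

\section{Conclusion}\label{sec:concl}

The asymptotic theory of the mixed Poisson QMLE reduces to one inequality, valid
on the whole parameter space, and to the linear independence of the regressors.
The same argument covers the sign and both magnitudes, and it bounds the
estimation error by the average score even at boundary points. It uses the
linearity of the recursions, so it does not replace the general theory for
nonlinear conditional means. The limit law when the score has infinite variance,
as in Example~\ref{ex}, is left for future work.

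\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large SUPPLEMENT}\end{center}

\section{Proofs}

Write $\av{x_t}=n^{-1}\sum_{t=1}^nx_t$. If $x_t$ is a fixed measurable function
of $(Y_t,Y_{t-1},\dots)$, then $\{x_t\}$ is stationary and ergodic, and we use
two standard facts about it. If $x_t$ is integrable, then $\av{x_t}\to Ex_t$
a.s.\ (the ergodic theorem). If $x_t$ is a square integrable martingale
difference, then $\sqrt n\av{x_t}$ converges in law to
$\mathcal N(\bm0,Ex_tx_t^\top)$ (\citealp{b61}, with the Cram\'er--Wold device).
The letters $K$ and $\kappa$ denote positive non-random constants that may change
from line to line.

\subsection{Proof of Theorem \ref{thm}}

The proof calls on four short lemmas, which are proved in Section~\ref{sec:lem}
using only Step~1.

\paragraph{Step 1. Notation and two identities.}
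The criterion \eqref{crit} is a sum of three terms, which depend on $\bphi$,
$\bpsi_1$ and $\bpsi_2$ respectively. Since $\bm\Theta$ is a product, each block
of $\widehat\bth_n$ maximizes its own term. Fix a block. Denote its parameter by
$\vt=(\omega,\alpha_1,\dots,\alpha_q,\beta_1,\dots,\beta_p)^\top$, with $p=q=1$
for $\bphi$, its parameter set by $D$, and its term by
$\widetilde L_n=\langle\widetilde\ell_t\rangle_n$. The stationary version of this
term is $L_n=\av{\ell_t}$, where
\begin{equation}\label{block}
\ell_t(\vt)=N_t\log|\mu_t(\vt)|-w_tm_t(\vt),\qquad
m_t(\vt)=\omega+\sum_{i=1}^q\alpha_iV_{t-i}+\sum_{j=1}^p\beta_jm_{t-j}(\vt),
\end{equation}
according to the following table.
\[
\begin{array}{c|ccccc|c}
\vt&m_t(\vt)&V_t&\mu_t(\vt)&N_t&w_t&\bar u_t\\\hline
\bphi&\pi_t(\bphi)&B_t&m_t(\vt)-(1-B_t)&1&0&2\\
\bpsi_1&\lambda_{1t}(\bpsi_1)&|Y_t|&m_t(\vt)&B_t|Y_t|&B_t&\pi_t\\
\bpsi_2&\lambda_{2t}(\bpsi_2)&|Y_t|&m_t(\vt)-1&(1-B_t)(|Y_t|-1)&1-B_t&1-\pi_t
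\end{array}
\]
We omit the argument when $\vt=\vt_0$, and put
\[
e_t=N_t/\mu_t-w_t,\qquad u_t=N_t/|\mu_t|,\qquad \bar u_t=E(u_t\mid\F_{t-1}).
\]
In the three rows, $e_t$ is the martingale difference $e_{0t}$, $e_{1t}$ or
$e_{2t}$. By \eqref{low} we have $|\mu_t(\vt)|\ge\kappa$, the sign of
$\mu_t(\vt)$ does not depend on $\vt$, and $\kappa\le\bar u_t\le2$. In particular
$E(|e_t|\mid\F_{t-1})\le3$.

Let $\bh=\vt-\vt_0$, $\delta_t=m_t(\vt)-m_t$ and
$\bZ_t=(1,V_{t-1},\dots,V_{t-q},m_{t-1},\dots,m_{t-p})^\top$. Subtracting the
recursions at $\vt$ and $\vt_0$ gives the first identity,
\begin{equation}\label{key}
\bh^\top\bZ_t=\delta_t-\sum_{j=1}^p\beta_j\delta_{t-j}.
\end{equation}
Next, $\ell_t(\vt)-\ell_t(\vt_0)=N_t\log(1+\delta_t/\mu_t)-w_t\delta_t$. By
Cauchy's mean value theorem, $\log(1+x)=x-x^2/\{2(1+x^*)\}$ with $x^*$ between
$0$ and $x$. This gives the second identity,
\begin{equation}\label{split}
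L_n(\vt)-L_n(\vt_0)=\av{e_t\delta_t}-\tfrac12Q_n(\vt),\qquad
Q_n(\vt)=\av{u_t\delta_t^2/|\mu_t^*|},
\end{equation}
where $\mu_t^*$ lies between $\mu_t$ and $\mu_t(\vt)$.

Finally we solve the recursion. Put $\alpha(z)=\sum_i\alpha_iz^i$,
$\beta(z)=1-\sum_j\beta_jz^j$, $V_{t,0}=1$ and $V_{t,k}=V_{t-k}$ for
$k\ge1$.\footnote{We take $p\ge1$. If $p=0$, set $V_{t,k}=0$ for $k>q$. The only
change is that Lemma~\ref{lem:cs} becomes immediate, since then $W_t\le K|\mu_t|$
under A5.} Then
\[
m_t(\vt)=\sum_{k\ge0}g_k(\vt)V_{t,k},\qquad\text{where}\qquad
\sum_{k\ge0}g_k(\vt)z^k=\frac{\omega}{\beta(1)}+\frac{\alpha(z)}{\beta(z)}.
\]
Let $C$ be a compact convex set of non-negative vectors containing $\vt_0$, and
let $r\in(0,1)$ satisfy
\begin{equation}\label{adm}
\sum_j\beta_jr^{-j}<1\quad\text{on }C.
\end{equation}
Unless stated otherwise, $C$ is the convex hull of $D$, for which any $r$ close
to $1$ will do. On $C\times\{|z|\le1/r\}$ we have $|\beta(z)|\ge\kappa$, so the
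generating function and its first two derivatives in $\vt$ are bounded. By
Cauchy's estimate, $g_k$ and its first two derivatives are bounded by $Kr^k$ on
$C$. Hence, for $\vt\in C$,
\begin{equation}\label{coef}
|g_k(\vt)-g_k|\le K\|\bh\|r^k,\qquad
|g_k(\vt)-g_k-\bh^\top\dot g_k|\le K\|\bh\|^2r^k.
\end{equation}
The variable $W_t=W_t(r)=\sum_{k\ge0}r^kV_{t,k}\ge1$ is integrable and
$\F_{t-1}$-measurable, and $W_{t-j}\le r^{-j}W_t$. Summing over $k$ gives, for
$\vt\in C$,
\begin{equation}\label{env}
\begin{gathered}
|\mu_t(\vt)|+\|\dot m_t\|+\|\bZ_t\|\le KW_t,\\
|\delta_t|\le K\|\bh\|W_t,\qquad
|\delta_t-\bh^\top\dot m_t|\le K\|\bh\|^2W_t.
\end{gathered}
\end{equation}

\paragraph{Step 2. The global bound, and part i).}
In this step, $o(1)$ terms tend to zero a.s., uniformly in $\vt\in D$. Let
$\bS_n=\av{e_t\dot m_t}$. By \eqref{coef} and the ergodic theorem applied term by
term (Lemma~\ref{lem:erg}),
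\begin{align}
|\av{e_t\delta_t}-\bh^\top\bS_n|
&\le K\|\bh\|^2\sum_k\big|\av{r^ke_tV_{t,k}}\big|=o(1)\|\bh\|^2,\label{lin}\\
\Big|\av{(u_t-\bar u_t)\frac{\delta_t^2}{W_t}}\Big|
&\le K\|\bh\|^2\sum_{k,l}
\Big|\av{r^{k+l}(u_t-\bar u_t)\frac{V_{t,k}V_{t,l}}{W_t}}\Big|
=o(1)\|\bh\|^2.\label{quad}
\end{align}
Indeed, the variables averaged on the right are centered, and their $L^1$ norms
sum to at most $3EW_t$ and $4EW_t$ respectively. Since $|\mu_t^*|\le KW_t$ and
$\bar u_t\ge\kappa$, it follows from \eqref{quad} that
\[
Q_n(\vt)\ge\kappa\av{\delta_t^2/W_t}+o(1)\|\bh\|^2 .
\]
Now \eqref{key} and $W_{t-j}\le r^{-j}W_t$ give
$(\bh^\top\bZ_t)^2/W_t\le K\sum_{j=0}^p\delta_{t-j}^2/W_{t-j}$. Therefore
\[
K\av{\delta_t^2/W_t}\ge
\bh^\top\Big(\frac1n\sum_{t=p+1}^n\frac{\bZ_t\bZ_t^\top}{W_t}\Big)\bh .
\]
This Gram matrix does not depend on $\vt$. It converges a.s.\ to
$E(\bZ_t\bZ_t^\top/W_t)$, which is finite by \eqref{env} and positive definite by
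Lemma~\ref{lem:id}. Returning to \eqref{split} and using \eqref{lin}, we find
that a.s., for all large $n$,
\begin{equation}\label{global}
\boxed{\,L_n(\vt)-L_n(\vt_0)\le\bh^\top\bS_n-\kappa\|\bh\|^2
\quad\text{for every }\vt\in D.\,}
\end{equation}

By Lemma~\ref{lem:init}, $\sup_D|\widetilde L_n-L_n|=O(1/n)$ a.s. As
$\widehat\vt_n$ maximizes $\widetilde L_n$, the error
$\widehat\bh_n=\widehat\vt_n-\vt_0$ satisfies
$\kappa\|\widehat\bh_n\|^2\le\|\widehat\bh_n\|\,\|\bS_n\|+O(1/n)$. Hence
\begin{equation}\label{rate}
\|\widehat\bh_n\|\le\|\bS_n\|/\kappa+O(n^{-1/2})\quad\text{a.s.}
\end{equation}
Since $e_t\dot m_t$ is integrable and centered, $\bS_n\to\bm0$ a.s. This proves
i).

\paragraph{Step 3. Completing the square, and part ii).}
Assume A5. We now use \eqref{env} with the ball $C$ and the number $r$ of
Lemma~\ref{lem:cs}, for which $W_t^2/|\mu_t|$ is integrable. Then
$W_t^2/\mu_t^2$ is integrable. So is $u_tW_t^2/|\mu_t|$: it is bounded for the
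block $\bphi$, and for the other blocks we condition on $\F_{t-1}$. Thus
\[
\bH=E\big(u_t\dot m_t\dot m_t^\top/|\mu_t|\big)
\]
is finite. By conditioning, it equals $\bm\Pi$, $\bJ_1$ or $\bJ_2$. The
conditional means of $u_t/|\mu_t|$ and $e_t^2$ are a.s.\ positive, so
Lemma~\ref{lem:id} shows that $\bH$ is positive definite, and that $\bI_1$ and
$\bI_2$ are too when they are finite.

Suppose that they are finite. Then $\bm s_t$ is a square integrable martingale
difference. Its blocks are uncorrelated, because the products
$e_{0t}e_{1t}=e_{1t}/\pi_t$, $e_{0t}e_{2t}=-e_{2t}/(1-\pi_t)$ and
$e_{1t}e_{2t}=0$ have conditional mean zero. Therefore
\begin{equation}\label{clt}
\sqrt n\av{\bm s_t}\overset{D}{\longrightarrow}
\mathcal N\big(\bm0,{\rm diag}(\bm\Pi,\bI_1,\bI_2)\big).
\end{equation}
In particular $\bS_n=O_P(n^{-1/2})$, and $\widehat\bh_n=O_P(n^{-1/2})$ by
\eqref{rate}.

Consider any random $\vt_n=\vt_0+\bh_n\in D$ with $\bh_n=O_P(n^{-1/2})$. It lies
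in $C$ with probability tending to one. We have
$\max_{1\le t\le n}W_t/|\mu_t|=o_P(\sqrt n)$, because
$nP(W_1^2/\mu_1^2>\eta n)\to0$ for every $\eta>0$. So \eqref{env} gives, at
$\vt=\vt_n$,
\[
\max_{1\le t\le n}|\mu_t^*/\mu_t-1|\le\max_{1\le t\le n}|\delta_t/\mu_t|=o_P(1),
\qquad |\delta_t^2-(\bh_n^\top\dot m_t)^2|\le K\|\bh_n\|^3W_t^2 .
\]
By the ergodic theorem,
\[
Q_n(\vt_n)=\{1+o_P(1)\}
\Big\{\bh_n^\top\av{u_t\dot m_t\dot m_t^\top/|\mu_t|}\bh_n+O_P(n^{-3/2})\Big\}
=\bh_n^\top\bH\bh_n+o_P(1/n).
\]
By Lemma~\ref{lem:init}, $R_n=n(\widetilde L_n-L_n)$ converges uniformly to a
continuous function, so $R_n(\vt_n)-R_n(\vt_0)=o_P(1)$. With \eqref{split} and
\eqref{lin}, this yields
\begin{equation}\label{local}
\widetilde L_n(\vt_n)-\widetilde L_n(\vt_0)
=\bh_n^\top\bS_n-\tfrac12\bh_n^\top\bH\bh_n+o_P(1/n).
\end{equation}
Apply \eqref{local} to $\widehat\vt_n$ and to $\vt_0+\bH^{-1}\bS_n$. By A5 the
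latter belongs to $D$ with probability tending to one, and on that event
\begin{align*}
0&\le\widetilde L_n(\widehat\vt_n)-\widetilde L_n(\vt_0+\bH^{-1}\bS_n)\\
&=-\tfrac12(\widehat\bh_n-\bH^{-1}\bS_n)^\top\bH(\widehat\bh_n-\bH^{-1}\bS_n)
+o_P(1/n).
\end{align*}
Thus $\widehat\bh_n=\bH^{-1}\bS_n+o_P(n^{-1/2})$. Stacking the three blocks and
using \eqref{clt} proves ii). \qed

\subsection{Lemmas for Theorem \ref{thm}}\label{sec:lem}

Throughout, A1, A3 and A4 are in force.

\begin{lem}\label{lem:erg}
Let $x_{tk}=f_k(Y_t,Y_{t-1},\dots)$, with $k$ in a countable set, be centered
variables such that $\sum_kE|x_{tk}|<\infty$. Then $\sum_k|\av{x_{tk}}|\to0$
a.s.
\end{lem}

\begin{proof}
For a finite set $F$, the sum is at most
$\sum_{k\in F}|\av{x_{tk}}|+\langle\sum_{k\notin F}|x_{tk}|\rangle_n$. This
converges a.s.\ to $\sum_{k\notin F}E|x_{tk}|$, which can be made arbitrarily
small.
\end{proof}

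\begin{lem}\label{lem:id}
Let $\bv$ be a non-random vector. If $\bv^\top\bZ_t=0$ a.s., or if
$\bv^\top\dot m_t=0$ a.s., then $\bv=\bm0$.
\end{lem}

\begin{proof}
Differentiating the recursion gives
$\bZ_t=\dot m_t-\sum_j\beta_{0j}\dot m_{t-j}$, so by stationarity the second case
reduces to the first. Write $\bv=(v_0,\dots,v_{q+p})^\top$,
$v_\alpha(z)=\sum_{i=1}^qv_iz^i$ and $v_\beta(z)=\sum_{j=1}^pv_{q+j}z^j$, and let
$\alpha_0(z)$, $\beta_0(z)$ be the polynomials $\alpha(z)$, $\beta(z)$ at
$\vt_0$. Then
\[
0=\bv^\top\bZ_t=\text{constant}+\sum_{k\ge1}\gamma_kV_{t-k},\qquad
\sum_{k\ge1}\gamma_kz^k=v_\alpha(z)+v_\beta(z)\frac{\alpha_0(z)}{\beta_0(z)}.
\]
If there were a first non-zero $\gamma_k$, then $V_{t-k}$ would be a.s.\ equal to
an $\F_{t-k-1}$-measurable variable. This is impossible, because $0<\pi_t<1$ and
the conditional law of $X_{1t}$ is non-degenerate. Hence
$v_\alpha\beta_0=-v_\beta\alpha_0$.

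By A3, $\alpha_0$ and $\beta_0$ are coprime, and $\deg\alpha_0=q$ or
$\deg\beta_0=p$. This includes the block $\bphi$, where they are $a_0z$ and
$1-b_0z$. So $v_\beta=T\beta_0$ and $v_\alpha=-T\alpha_0$ for a polynomial $T$,
which the degrees force to be constant. As $T(0)=v_\beta(0)=0$, we get
$v_\alpha=v_\beta=0$, and then $v_0=0$.
\end{proof}

\begin{lem}\label{lem:init}
Almost surely, $R_n=\sum_{t=1}^n(\widetilde\ell_t-\ell_t)$ converges uniformly on
$D$ to a continuous function.
\end{lem}

\begin{proof}
Each term is continuous on $D$. Let $\widetilde m_t$ be the version of $m_t$
computed from the starting values. The difference
$d_t=\widetilde m_t(\vt)-m_t(\vt)$ is bounded on $D$ for each $t$, and satisfies
$d_t=\sum_j\beta_jd_{t-j}$ for $t>q$. By \eqref{adm} and induction,
$\sup_D|d_t|\le Mr^t$ for an a.s.\ finite random variable $M$. Since
$|\mu_t(\vt)|\ge\kappa$, it follows that
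$\sup_D|\widetilde\ell_t-\ell_t|\le KM(1+N_t)r^t$ for all large $t$. The series
$\sum_t(1+N_t)r^t$ has finite mean, so it converges a.s.
\end{proof}

\begin{lem}\label{lem:cs}
Under A5, there are $r,r'\in(0,1)$ and a closed ball $C\subset D$ of positive
radius centered at $\vt_0$ such that \eqref{adm} holds and
$W_t(r)^2/|\mu_t|\le KW_t(r')$.
\end{lem}

\begin{proof}
For the block $\bphi$, $W_t$ is bounded and the $r$ of Step~1 will do. For the
other blocks, all coordinates of $\vt_0$ are positive by A5. Let $\rho\in(0,1)$
solve $\sum_j\beta_{0j}\rho^{-j}=1$. The $g_k$ are positive, and for $k>p+q$ they
satisfy the recursion $g_k=\sum_j\beta_{0j}g_{k-j}$, as $\rho^k$ does. By
induction, $g_k\ge\kappa\rho^k$. The constant term of $\mu_t$, namely $g_0$ or
$g_0-1$, is also positive, so $\mu_t\ge\kappa W_t(\rho)$. Take
$\rho<r<\sqrt\rho$ and $r'=r^2/\rho$. Then \eqref{adm} holds near $\vt_0$, and
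$W_t(r)^2\le W_t(\rho)W_t(r')$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proofs for Remark \ref{rem} and Example \ref{ex}}\label{sec:mom}

\paragraph{Remark \ref{rem}.}
For the block $\bpsi_s$, \eqref{low} gives $\mu_t\ge\kappa\lambda_{st}$. By
\eqref{env} and Lemma~\ref{lem:cs},
\[
{\rm tr}\,\bI_s\le KE\big(\sigma_{st}^2W_t(r)^2/\mu_t^2\big)
\le KE\big\{(\sigma_{st}^2/\lambda_{st})\,W_t(r')\big\}.
\]
The variable $W_t(r')$ is integrable, and it belongs to $L^\tau$ under A2. Both
claims follow from H\"older's inequality. \qed

\paragraph{Example \ref{ex}.}
A3--A5 are clear. Up to a shift, the conditional laws are Poisson mixtures with a
fixed gamma mixing law, so they have full supports and increase stochastically
with their mean. Also $0.2\le\pi_t\le0.6$, and the matrix in the stationarity
condition of AFG (Proposition~3.1) is
$\left(\begin{smallmatrix}0.48&0.24\\0.18&0.54\end{smallmatrix}\right)$, with
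spectral radius $0.72<1$. So their form of A1 holds. Consider their stationary
solution and put $x_t=\lambda_{1t}\ge1$, so that $x_{t+1}=1+0.3|Y_t|+0.3x_t$.

We first check A2 and A6. We have $E(x_{t+1}\mid\F_{t-1})\le1.3+0.6x_t$ and
$E(x_{t+1}^2\mid\F_{t-1})\le K(1.3+0.6x_t)^2$. Choose $\tau\in(1,2)$ with
$K^{\tau-1}\le1.5$. By H\"older's inequality and convexity,
\[
E(x_{t+1}^\tau\mid\F_{t-1})\le K^{\tau-1}(1.3+0.6x_t)^\tau\le0.9x_t^\tau+K'
\]
for a constant $K'$. Iteration and stationarity give
$E\min(M,x_1^\tau)\le E\min(M,0.9^nx_1^\tau+10K')$ for every $M>0$. Letting
$n\to\infty$ and then $M\to\infty$ shows that $Ex_t^\tau<\infty$. Since
$E(X_{st}^\tau\mid\F_{t-1})\le\{E(X_{st}^2\mid\F_{t-1})\}^{\tau/2}\le Kx_t^\tau$
and $\sigma_{st}^2/\lambda_{st}\le1+20x_t$, A2 and A6 hold with
$\varepsilon=\tau-1$.

On the other hand $E(Y_t^2\mid\F_{t-1})\ge21x_t^2$, so
$Ex_{t+1}^2\ge0.09\,EY_t^2\ge1.89\,Ex_t^2$. By stationarity, $Ex_t^2=\infty$.
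Since $\lambda_{1t}(\bpsi_1)$ is linear in $(\omega_1,\alpha_{11})$, the vector
$\bv=(1,0.3,0)^\top$ satisfies $\bv^\top\dot\lambda_{1t}=\lambda_{1t}$. Therefore
\[
E(e_{1t}\bv^\top\dot\lambda_{1t})^2=E\,\pi_t\sigma_{1t}^2\ge4\,Ex_t^2=\infty,
\]
and $\bI_1$ is not finite. \qed

\end{document}
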